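\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\shf}{\mathcal F}
\newcommand{\shg}{\mathcal G}
\newcommand{\shh}{\mathcal H}
\newcommand{\shy}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the doubly probabilistic representation\\
for the stochastic porous media type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
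\maketitle

\noindent{\bf Summary:} Barbu, R\"ockner and Russo represented the solution of a
porous media equation on the line, with linear multiplicative noise, by the
weighted laws of a non-linear diffusion in a random environment. We prove their
degenerate and non-degenerate theorems by one short argument. The diffusion
coefficient is frozen and then smoothed, and a single $H^{-1}$ identity gives both
the densities of the approximating diffusions and their convergence. An appendix
adds uniqueness in the degenerate case.

\medskip
\noindent{\bf Key words}: stochastic porous media equation; doubly probabilistic
representation; Zakai equation; superposition principle; stable convergence.

\medskip
\noindent{\bf 2020 AMS-classification}: 60H15; 60H30; 60H10; 35R60; 35K65.

\section{Introduction}

Let $W=(W^1,\dots,W^N)$ be a Brownian motion on $(\Omega,\shf,P)$, indexed by
$[0,T]$. Let $(\shf_t)$ be its augmented filtration, with $\shf=\shf_T$. We put
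$W^0_t=t$ and $\mu(t,\xi)=\sum_{i=0}^Ne^i(\xi)W^i_t$, and we work throughout under
the following conditions.

\begin{Assumption}\label{A}
\begin{itemize}
\item $\psi(u)=\Phi^2(u)u$, where $\Phi:\R\to\R_+$ is bounded and Borel.
\item $e^0,\dots,e^N:\R\to\R$ are bounded and Lipschitz.
\item $x_0$ is a probability measure on $\R$.
\end{itemize}
\end{Assumption}

The object of study is the It\^o equation
\begin{equation}\label{PME}
\dd X=\tfrac12\,\partial^2_{\xi\xi}\psi(X)\dd t+X\dd\mu,\qquad X_0=x_0 .
\end{equation}
A doubly probabilistic representation of $X$ is a process $Y$ which, for almost
every fixed $\omega\in\Omega$, satisfies under some probability $Q^\omega$
\begin{equation}\label{NLD}
\left\{
\begin{aligned}
&Y_t=Y_0+\int_0^t\Phi(X(r,Y_r,\omega))\dd B_r,\qquad Y_0\sim x_0,\\
&\int_\R\varphi(\xi)X(t,\xi,\omega)\dd\xi
=E^{Q^\omega}\Big[\varphi(Y_t)\,\mathcal E_t\Big(\int_0^\cdot\mu(\mathrm dr,Y_r)\Big)\Big].
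\end{aligned}
\right.
\end{equation}
Here $B$ is a Brownian motion, $\mathcal E$ is the stochastic exponential and
$\varphi$ is any bounded Borel function. Definition \ref{DNLD} gives the precise
meaning.

This notion is due to Barbu, R\"ockner and Russo \cite{BRR}. In addition to
Assumption \ref{A}, they suppose $\Phi$ continuous, $\psi$ non-decreasing and
$e^i\in C^2_b$. Their main result has two parts.
\begin{itemize}
\item \emph{Degenerate case} \cite[Theorem 7.1]{BRR}. Problem \eqref{NLD} has a
solution if $\psi$ is Lipschitz, vanishes on some $[0,u_c]$, $u_c\ge0$, and
increases strictly afterwards, $e^1,\dots,e^N\in H^1$, and $x_0\in L^1\cap L^2$.
\item \emph{Non-degenerate case} \cite[Theorem 6.3]{BRR}. Problem \eqref{NLD} has a
unique solution if $\Phi$ is bounded away from zero on compact sets and \eqref{PME}
has exactly one solution with paths in $L^2([0,T]\times\R)$.
\end{itemize}
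For $\mu=0$ such results go back to \cite{BlRR,BRR11}. Related Feynman--Kac
representations are surveyed in \cite{IOR}.

The proof in \cite{BRR} starts with the non-degenerate case. It solves an SDE with a
measurable random coefficient, obtains densities from Girsanov's theorem and a Krylov
type estimate, and applies the uniqueness theorem of \cite{RR}. The degenerate case
is then reached through the non-linear equations with $\psi(u)+\kappa u$ in place of
$\psi(u)$. That limit requires almost everywhere convergence, which comes from strict
monotonicity. It also requires the continuity of $\xi\mapsto\Phi(X(t,\xi))$, which
comes from \cite{BRR15,BRR11}.

When $\mu=0$ there is a quicker route, found by Barbu and R\"ockner \cite{BR18}:
freeze $a=\Phi^2(X)$ and quote the superposition principle of Figalli \cite{Fi} and
Trevisan \cite{Tr}. Lacker, Shkolnikov and Zhang \cite{LSZ} extended that principle
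to random coefficients. Their theorem concerns probability-valued solutions and
transport noise, so it does not cover \eqref{PME}. We also freeze the coefficient,
but we prove the required linear statement directly. The paper contains the following.
\begin{enumerate}
\item The weighted laws of a non-degenerate diffusion are square integrable
(Lemma \ref{Ldens}). This follows from the $H^{-1}$ energy identity and positivity,
because finite measures on the line belong to $H^{-1}$.
\item Let $a_n>0$ be suitable smooth approximations of $a$, and let $q^n$ be the
weighted laws of the corresponding Lipschitz SDEs. The same identity shows that
$q^n\to X$ in $H^{-1}$ and that $a_nq^n\to aX$ \emph{strongly in $L^2$}.
\item This strong convergence lets us pass to the limit in the martingale problem,
although $a$ is merely measurable and may vanish (Theorem \ref{Tlin}).
\item Both parts of the result of \cite{BRR} follow, under weaker hypotheses
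(Theorem \ref{Tmain}).
\end{enumerate}
Thus we use no Krylov estimate, no change of measure, no spatial regularity of $X$
and no strict monotonicity. Besides textbook stochastic calculus, we quote only the
two general facts stated in Section \ref{Stools}. Appendix \ref{SA} proves that
\eqref{PME} is solvable, which \cite{BRR} takes from \cite{BRR15}. Appendix \ref{SB}
plays no part in existence. It serves for uniqueness when $\inf\Phi=0$, and it
includes the degenerate case left open in \cite{BRR}.

Several ingredients are borrowed. Estimates in $H^{-1}$ for these equations appear in
\cite{BC,BlRR,RR} and \cite[Lemma 7.3]{BRR}; Lemma \ref{Lstab} is a version with an
error term. Making $(a_n-a)^2/a_n$ small is a device from duality proofs of
uniqueness for the porous media equation \cite{ACP}. Energy estimates for mollified
measure-valued solutions are used in \cite{KX}. Comparison with a fixed continuous
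coefficient is part of the proofs in \cite{Fi,Tr}, and stable convergence is used in
\cite{BRR,LSZ}. The passage from uniqueness of marginals to uniqueness in law is that
of \cite[Theorem 6.2.3]{SV}; see also \cite{Tr} and, for degenerate deterministic
equations, \cite{BR23}.

\section{Preliminaries}

\subsection{Notation and two classical tools}\label{Stools}

A \emph{field} is a real function of $(t,\xi,\omega)$ which is measurable for the
product of the $(\shf_t)$-progressive $\sigma$-field and $\mathcal B(\R)$. A
progressive process of locally integrable functions is identified with a field by
taking limits of local averages. Primes denote derivatives in $\xi$, and $\iint$ is
the Lebesgue integral over $[0,T]\times\R$. We write $\ip\cdot\cdot$ and $\norm\cdot$
for the scalar product and norm of $L^2=L^2(\R)$; the bracket also denotes duality.
A progressive process $z$ of distributions is \emph{square integrable} if
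$\int_0^T\norm{z_t}^2\dd t<\infty$ a.s. No moment in $\omega$ is required.

For $\delta>0$, let $J_\delta=(1-\delta\Delta)^{-1}$. This is convolution with the
probability density $j_\delta(\xi)=e^{-|\xi|/\sqrt\delta}/(2\sqrt\delta)$, and
$\Delta J_\delta=(J_\delta-1)/\delta$. If $u$ is bounded, then $J_\delta u$ is
Lipschitz. If $u$ is bounded or integrable, then $J_\delta u\to u$ a.e.\ as
$\delta\to0$. The scalar product of $H^{-1}$ is $\ip uv_{-1}=\ip u{J_1v}$. For
$u\in H^{-1}$ and a finite signed measure $\nu$,
\begin{equation}\label{mult}
\norm{e^iu}_{-1}\le C\norm u_{-1},\qquad \norm\nu_{-1}\le|\nu|(\R).
\end{equation}
These are dual to $\norm{e^i\varphi}_{H^1}\le C\norm\varphi_{H^1}$ and
$\norm\varphi_\infty\le\norm\varphi_{H^1}$.

We say that
\begin{equation}\label{gen}
\dd z=\tfrac12g''\dd t+\sum_{i=0}^Nh^i\dd W^i\qquad\text{on }[s,T]
\end{equation}
if $z$ is an adapted, a.s.\ continuous $\mathcal S'(\R)$-valued process and the
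integrated equation holds against every $\varphi\in C_c^\infty(\R)$. The symbol
$z\dd\mu$ stands for $\sum_{i=0}^Ne^iz\dd W^i$.

\medskip\noindent
{\bf Energy identity.} Suppose that \eqref{gen} holds, that $z,g,h^i$ are square
integrable, and that $z_s\in H^{-1}$. Then $z$ is a.s.\ continuous in $H^{-1}$, and
\begin{equation}\label{energy}
\dd\norm z_{-1}^2+\ip zg\dd t
=\Big(\ip z{g+2h^0}_{-1}+\sum_{i=1}^N\norm{h^i}_{-1}^2\Big)\dd t+\dd M
\end{equation}
for a continuous local martingale $M$. This is It\^o's formula for the squared norm
\cite[Chapter I]{KR} in the triple $L^2\subset H^{-1}\subset H^{-2}$, combined with
$\Delta J_1=J_1-1$.

\medskip\noindent
{\bf Stable compactness} (\cite{JM}; see also \cite[Chapters 2 and 3]{HL}). Let
$\Omega_0=C([0,T];\R)\times\Omega$. Let $\Q_n$ be probabilities on $\Omega_0$ whose
first marginals are tight and whose second marginal is $P$. Then there is a
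probability $\Q$ with second marginal $P$ such that, along a subsequence,
\begin{equation}\label{stable}
E^{\Q_n}H\to E^{\Q}H
\end{equation}
for every bounded measurable $H$ which is continuous in the first variable. By
truncation, boundedness may be replaced by $\sup_nE^{\Q_n}H^2<\infty$.

\subsection{The SPDE and the non-linear diffusion}

The next two definitions are those of \cite{BRR}.

\begin{defi}
A \emph{solution of} \eqref{PME} is a field $X$ with paths in
$L^2([0,T];L^1_{\rm loc})$ which starts from $x_0$ and satisfies \eqref{PME} in the
sense of \eqref{gen}.
\end{defi}

\begin{defi}\label{DNLD}
Let $\gamma\ge0$ be a bounded field. A \emph{weak-strong solution} for $\gamma$
consists of a probability kernel $Q^\omega$ from $\Omega$ to a measurable space
$\Omega_1$ and continuous processes $Y,B$ on $\Omega_1\times\Omega$ with the three
properties below. We write $\Q=Q^\omega(\mathrm d\omega_1)P(\mathrm d\omega)$,
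$E^\omega=E^{Q^\omega}$, $\shy_t=\sigma(Y_r,\,r\le t)$ and $\shg_t=\shy_t\vee\shf_t$.
\begin{enumerate}[1)]
\item For a.e.\ $\omega$, under $Q^\omega$, $B$ is a Brownian motion and $Y$ is a weak
solution of $\dd Y_t=\gamma(t,Y_t,\omega)\dd B_t$ with $Y_0\sim x_0$.
\item $W$ is a $(\shg_t)$-martingale under $\Q$.
\item $E^\omega G$ is $\shf_t$-measurable for every bounded $\shy_t$-measurable $G$.
\end{enumerate}
The \emph{weight} $Z$ and the \emph{weighted laws} $\Gamma_t$ of $Y$ are given by
\begin{equation}\label{weight}
Z_t=\exp\Big(\sum_{i=0}^N\int_0^te^i(Y_r)\dd W^i_r
-\frac12\sum_{i=1}^N\int_0^te^i(Y_r)^2\dd r\Big),\qquad
\ip{\Gamma_t}\varphi=E^\omega[\varphi(Y_t)Z_t].
\end{equation}
A \emph{weak solution of} \eqref{NLD} is a pair $(Y,X)$, where $X$ is a field, $Y$ is
a weak-strong solution for $\gamma=\Phi(X)$, and a.s.\ $\Gamma_t=X_t\dd\xi$ for all
$t\in\,]0,T]$. \emph{Weak uniqueness} means that the law of $(Y,W)$ is the same for
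all weak solutions.
\end{defi}

\subsection{The canonical formulation}

From now on $Y$ is the coordinate process on $\Omega_0$, and $\shh_t=\shy_t\vee\shf$.
Every probability $\Q$ on $\Omega_0$ with second marginal $P$ disintegrates as
$Q^\omega(\mathrm dy)P(\mathrm d\omega)$, and then $E^\omega=E^\Q[\,\cdot\mid\shf]$.

\begin{defi}
Let $a\ge0$ be a bounded field. Such a probability $\Q$ is an \emph{$a$-diffusion} if
\begin{enumerate}
\item[(D1)] $Y_0$ has law $x_0$ and is independent of $\shf$;
\item[(D2)] $W$ is a $(\shg_t)$-martingale;
\item[(D3)] $f(Y_t)-\frac12\int_0^ta(r,Y_r)f''(Y_r)\dd r$ is an $(\shh_t)$-martingale
for every $f\in C_c^\infty(\R)$.
\end{enumerate}
\end{defi}

As usual, (D3) says that $Y-Y_0$ is an $(\shh_t)$-martingale with bracket
$\int_0^\cdot a(r,Y_r)\dd r$. Hence
\begin{equation}\label{kolm}
E^\Q|Y_t-Y_s|^4\le C|t-s|^2,
\end{equation}
where $C$ depends only on $\sup a$. By (D2) and L\'evy's theorem, the increments of
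$W$ after time $t$ are independent of $\shg_t$. Together with $\shf_t$ they generate
$\shf$, so
\begin{equation}\label{causal}
E^\omega G=E^\Q[G\mid\shf_t]\qquad\text{for every integrable $\shg_t$-measurable $G$.}
\end{equation}

Let $Z^k$ be defined like $Z$, with $Y_r$ replaced by $Y_{2^{-k}\lfloor2^kr\rfloor}$.
The integrals become finite sums. So $Z^k_t$ is defined everywhere on $\Omega_0$ and
is continuous in the path.

\begin{lemma}\label{Lweight}
Suppose that $\Q$ satisfies {\rm(D2)} and \eqref{kolm}. Then, for $p\in\R$,
\[
E^\Q\sup_tZ_t^p+E^\Q\sup_t(Z^k_t)^p\le C_p,\qquad E^\Q|Z_t-Z_t^k|\le C2^{-k/2}.
\]
The constants depend on $\Q$ only through the constant in \eqref{kolm}.
\end{lemma}

\begin{proof}
Each power of $Z$ or $Z^k$ is a bounded process times the exponential martingale of a
bounded integrand. Doob's inequality gives the first bound. Since the $e^i$ are
bounded and Lipschitz, \eqref{kolm} and It\^o's isometry give
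$E^\Q|\log Z_t-\log Z^k_t|^2\le C2^{-k}$. The second bound follows from
$|e^x-e^y|\le(e^x+e^y)|x-y|$ and the Cauchy--Schwarz inequality.
\end{proof}

In particular $Z_t=\lim_kZ^k_t$ a.s., so $Z_t$ has a version which does not depend on
$\Q$. Moreover $\Gamma$ is a.s.\ weakly continuous, it is adapted by \eqref{causal},
and
\begin{equation}\label{mass}
E\sup_t\Gamma_t(\R)^2\le C.
\end{equation}

\begin{rem}\label{Rcanon}
Weak-strong solutions for $\gamma$ correspond to $\gamma^2$-diffusions, with the same
weighted laws. Given a weak-strong solution, the law of $(Y,\omega)$ is a
$\gamma^2$-diffusion, by It\^o's formula under $Q^\omega$. Conversely, given a
$\gamma^2$-diffusion, adjoin an independent Brownian motion $\beta$ and set
\[
B_t=\int_0^t(\gamma^{-1}1_{\{\gamma>0\}})(r,Y_r)\dd Y_r
+\int_0^t1_{\{\gamma=0\}}(r,Y_r)\dd\beta_r .
\]
Then $\dd Y=\gamma\dd B$, and by L\'evy's theorem $B$ is a Brownian motion in a
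filtration which contains $\shf$ at time zero. Both facts persist conditionally on
a.e.\ $\omega$: a stochastic integral is an a.s.\ limit of elementary ones, and the
Brownian property amounts to countably many identities. With (D1), this gives 1).
Items 2) and 3) are (D2) and \eqref{causal}.
\end{rem}

\section{The equation and the densities of the weighted laws}

In this section $\Q$ is an $a$-diffusion. The first lemma is the usual derivation of
the Zakai equation; compare \cite[Theorem 3.3]{BRR}.

\begin{lemma}\label{Lzakai}
Let $G$ be bounded and $\shy_s$-measurable, and put
$\ip{\Gamma^G_t}\varphi=E^\omega[G\varphi(Y_t)Z_t]$. Then $z=\Gamma^G$ satisfies
\begin{equation}\label{FP}
\dd z=\tfrac12(az)''\dd t+z\dd\mu
\end{equation}
on $[s,T]$, against every test function in $C_b^2(\R)$. In particular $\Gamma$ solves
\eqref{FP} with $\Gamma_0=x_0$.
\end{lemma}

\begin{proof}
Let $1\le i\le N$ and $u<v$. Since $W^i$ is $\shh_0$-measurable,
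$E^\Q[(Y_v-Y_u)(W^i_v-W^i_u)\mid\shg_u]=0$. Thus $[Y,W^i]=0$, and It\^o's formula in
the filtration $(\shg_t)$ reads
\[
\dd(\varphi(Y)Z)=Z\varphi'(Y)\dd Y+\tfrac12Z\,a(t,Y)\varphi''(Y)\dd t
+\sum_{i=0}^NZ\,(e^i\varphi)(Y)\dd W^i .
\]
Multiply by $G$, integrate over $[s,t]$ and apply $E^\omega$. It remains to observe
that
\[
E^\omega\int_s^th_r\dd Y_r=0,\qquad
E^\omega\int_s^th_r\dd W^i_r=\int_s^tE^\omega h_r\dd W^i_r
\]
for every $(\shg_t)$-progressive $h\in L^2(\mathrm dt\otimes\Q)$. For elementary $h$
these identities follow from (D3) and \eqref{causal}. They extend to all $h$ by
It\^o's isometry.
\end{proof}

\begin{lemma}\label{Ldens}
If $\inf a>0$, then $\Gamma$ is square integrable.
\end{lemma}

\begin{proof}
Use Lemma \ref{Lzakai} with the test functions $J_\delta\varphi$. It shows that
\eqref{energy} applies to $z=J_\delta\Gamma$, $g=J_\delta(a\Gamma)$ and
$h^i=J_\delta(e^i\Gamma)$. By \eqref{mult}, each of these has $H^{-1}$ norm at most
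$C\,\Gamma_t(\R)$. Since $z,g\ge0$, localization and \eqref{mass} give, for any
bounded $a\ge0$,
\begin{equation}\label{dens}
E\iint J_\delta\Gamma\cdot J_\delta(a\Gamma)\le C,\qquad\text{uniformly in }\delta .
\end{equation}
Now $J_\delta(a\Gamma)\ge(\inf a)J_\delta\Gamma$. By Plancherel's theorem,
$\norm{J_\delta\Gamma_t}$ increases to $\norm{\Gamma_t}\in[0,\infty]$ as
$\delta\downarrow0$. Hence $E\int_0^T\norm{\Gamma_t}^2\dd t\le C/\inf a$.
\end{proof}

\section{On the stability of a Fokker--Planck type SPDE}

\begin{lemma}\label{Lstab}
Let $z^n,g^n$ be square integrable and satisfy
\[
\dd z^n=\tfrac12(g^n)''\dd t+z^n\dd\mu\quad\text{on }[s,T],\qquad z^n_s=0 .
\]
Suppose that $z^ng^n\ge c\,(g^n)^2-\rho^n$, where $c>0$ is a constant and
$\rho^n\ge0$ are fields with $\iint\rho^n\to0$ in probability. Then
\[
\sup_{s\le t\le T}\norm{z^n_t}_{-1}^2+\int_s^T\norm{g^n_t}^2\dd t\to0
\qquad\text{in probability.}
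\]
In particular, two square integrable solutions of \eqref{FP} on $[s,T]$ which agree
at time $s$ coincide.
\end{lemma}

\begin{proof}
We drop the index $n$. In \eqref{energy}, use \eqref{mult} and
$\ip zg_{-1}\le\frac c2\norm g^2+\frac1{2c}\norm z^2_{-1}$. For a constant $\lambda$
depending only on $c$ and the $e^i$, we obtain
\[
U_t:=e^{-\lambda t}\norm{z_t}_{-1}^2+\frac c2\int_s^te^{-\lambda r}\norm{g_r}^2\dd r
\le R_t+M_t,\qquad R_t:=\int_s^t\!\!\int_\R\rho ,
\]
where $M$ is a continuous local martingale with $M_s=0$. Let $\eta>0$. Stopped when
$R$ reaches $\eta$, the process $\eta+M$ is a non-negative local martingale which
dominates $U$. The maximal inequality gives
\[
P\big(\sup_tU_t>\sqrt\eta\,\big)\le\sqrt\eta+P(R_T\ge\eta),
\]
and the first assertion follows. For the second, let $z$ be the difference of the two
solutions, and take $g=az$, $c=(1+\sup a)^{-1}$ and $\rho=0$.
\end{proof}

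\section{The representation in the linear case}

\begin{theo}\label{Tlin}
Let $a\ge0$ be a bounded field, and let $X$ be a square integrable solution of
\eqref{FP} with $X_0=x_0$. Then there is exactly one $a$-diffusion such that a.s.\
$\Gamma_t=X_t$ for all $t\in[0,T]$.
\end{theo}

\begin{rem}
We do not assume that $X_t$ is non-negative or integrable. Both properties are part of
the conclusion.
\end{rem}

\begin{proof}
1) \emph{Smoothing the coefficient.} By dominated convergence,
$\iint(J_\delta a-a)^2X^2\to0$ a.s.\ as $\delta\to0$. We can therefore choose
$\delta_n\downarrow0$ so that $n\iint(J_{\delta_n}a-a)^2X^2\to0$ in probability. Put
\[
a_n=\tfrac1n+J_{\delta_n}a,\qquad d_n=(a_n-a)X,\qquad K=1+\sup a .
\]
Then $1/n\le a_n\le K$, and $a_n\to a$ a.e.\ in $\xi$ for each $(t,\omega)$. Moreover
\begin{equation}\label{dn}
n\iint d_n^2\le\frac2n\iint X^2+2n\iint(J_{\delta_n}a-a)^2X^2\to0
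\qquad\text{in probability.}
\end{equation}
The field $\sqrt{a_n}$ is bounded and Lipschitz in $\xi$, uniformly in $(t,\omega)$.
Take the product of $\Omega$ with a space carrying a Brownian motion $B$ and an
independent variable $Y_0\sim x_0$. On this product,
$\dd Y=\sqrt{a_n}(t,Y,\omega)\dd B$ has a strong solution. The law $\Q_n$ of
$(Y,\omega)$ is an $a_n$-diffusion. Let $q^n$ be its weighted laws, which are square
integrable by Lemma \ref{Ldens}.

\medskip\noindent
2) \emph{Convergence of the weighted laws.} Set $z^n=q^n-X$ and
$g^n=a_nq^n-aX=a_nz^n+d_n$. By Lemma \ref{Lzakai}, they satisfy the equation of
Lemma \ref{Lstab} with $s=0$. Also
\[
z^ng^n=\frac{g^n(g^n-d_n)}{a_n}\ge\frac{(g^n)^2-d_n^2}{2a_n}
\ge\frac{(g^n)^2}{2K}-\frac n2\,d_n^2 .
\]
By \eqref{dn} that lemma applies. Along a subsequence, almost surely,
\begin{equation}\label{key}
\sup_t\norm{q^n_t-X_t}_{-1}\to0,\qquad
a_nq^n\to aX\quad\text{in }L^2([0,T]\times\R).
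\end{equation}

\noindent
3) \emph{The limit measure and its weighted laws.} By (D1) and \eqref{kolm}, the laws
of $Y$ under $\Q_n$ are tight. Pass to a further subsequence with a limit $\Q$ as in
\eqref{stable}. Properties (D1), (D2) and \eqref{kolm} are tested by functionals which
are continuous in the path, so they hold under $\Q$. Thus $Z$ and $\Gamma$ are defined
under $\Q$, and Lemma \ref{Lweight} holds for $\Q$ and all $\Q_n$ with the same
constants.

Let $F$ be bounded and $\shf$-measurable, and let $\varphi\in C_c^\infty(\R)$. Apply
\eqref{stable} to $F\varphi(Y_t)Z^k_t$, then let $k\to\infty$ using
Lemma \ref{Lweight}. This gives
\[
E[F\ip{q^n_t}\varphi]=E^{\Q_n}[F\varphi(Y_t)Z_t]\longrightarrow
E^{\Q}[F\varphi(Y_t)Z_t]=E[F\ip{\Gamma_t}\varphi].
\]
By \eqref{key} and \eqref{mass}, the left-hand side also tends to
$E[F\ip{X_t}\varphi]$. Hence $\Gamma_t=X_t$ a.s. By continuity this holds for all $t$
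simultaneously. In particular $X\ge0$ and $E\iint X<\infty$.

\medskip\noindent
4) \emph{The martingale problem.} Fix $f\in C_c^\infty(\R)$ and $s<t$. Let $F$ be as
above, and let $G$ be a bounded continuous function of $(Y_r)_{r\le s}$. For a bounded
field $b$, put
\[
H(b)=FG\Big(f(Y_t)-f(Y_s)-\frac12\int_s^tb(r,Y_r)f''(Y_r)\dd r\Big).
\]
We know that $E^{\Q_n}H(a_n)=0$. To obtain (D3) we must show that $E^\Q H(a)=0$. For
fixed $m$, $H(a_m)$ is bounded and continuous in the path, so
$E^{\Q_n}H(a_m)\to E^\Q H(a_m)$. Therefore
\begin{equation}\label{split}
|E^\Q H(a)|\le E^\Q|H(a)-H(a_m)|+\limsup_nE^{\Q_n}|H(a_n)-H(a_m)| .
\end{equation}
Write $\theta=(f'')^2$. Insert $Z_r^{-1/2}Z_r^{1/2}$ in the time integral, and use the
Cauchy--Schwarz inequality and Lemma \ref{Lweight} with $p=-1$. We get
\begin{align*}
\big(E^\Q|H(a)-H(a_m)|\big)^2&\le C\,E\iint\theta\,(a-a_m)^2X=:C\varepsilon_m,\\
\big(E^{\Q_n}|H(a_n)-H(a_m)|\big)^2&\le C\,E\iint\theta\,(a_n-a_m)^2q^n .
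\end{align*}
Now expand the last square:
\[
\iint\theta\,(a_n-a_m)^2q^n=\iint\theta a_m^2\cdot q^n+\iint\theta\,(a_n-2a_m)\cdot a_nq^n .
\]
The function $\theta a_m^2$ is bounded in $H^1$, uniformly in $t$. By bounded
convergence, $\theta(a_n-2a_m)\to\theta(a-2a_m)$ in $L^2([0,T]\times\R)$. So, by the two
limits in \eqref{key}, the right-hand side tends a.s.\ to $\iint\theta(a-a_m)^2X$. The
left-hand side is bounded in $L^2(P)$ by \eqref{mass}, so its expectation tends to
$\varepsilon_m$. Thus \eqref{split} gives $|E^\Q H(a)|\le2\sqrt{C\varepsilon_m}$. Since
$E\iint X<\infty$, dominated convergence gives $\varepsilon_m\to0$. Hence $\Q$ is an
$a$-diffusion, and existence is proved.

\medskip\noindent
5) \emph{Uniqueness.} Let $\Q$ and $\tilde\Q$ be $a$-diffusions with weighted laws $X$.
Take $0=t_0\le t_1\le\dots\le t_\ell\le T$ and $f_1,\dots,f_\ell\in C_b(\R)$, and put
$G_k=\prod_{1\le j\le k}f_j(Y_{t_j})$. We claim that
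$\Gamma^{G_k}=\tilde\Gamma^{G_k}$ on $[t_k,T]$.

For $k=0$ both sides equal $X$. Suppose the claim holds for $k-1$. Then the two sides
agree at time $t_k$, because $\Gamma^{G_k}_{t_k}=f_k\Gamma^{G_{k-1}}_{t_k}$. They solve
\eqref{FP} on $[t_k,T]$ by Lemma \ref{Lzakai}. They are square integrable, being
dominated by $\norm{G_k}_\infty X$. So they coincide by Lemma \ref{Lstab}.

Taking total masses at time $T$, we find
$E^\Q[FG_\ell Z_T]=E^{\tilde\Q}[FG_\ell Z_T]$ for every bounded $\shf$-measurable $F$.
Hence $Z_T\,\Q=Z_T\,\tilde\Q$. Since $Z_T$ has a common version which is a.s.\ positive
and finite under both measures, $\Q=\tilde\Q$.
\end{proof}

\section{The non-degenerate and the degenerate case}

\begin{theo}\label{Tmain}
Under Assumption \ref{A} the following holds.
\begin{enumerate}
\item For every square integrable solution $X$ of \eqref{PME} there is a weak solution
$(Y,X)$ of \eqref{NLD}. The law of $(Y,W)$ is determined by $X$.
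\item If $\psi$ is non-decreasing and Lipschitz and $x_0\in L^2$, then \eqref{NLD} has
a weak solution.
\item Weak uniqueness holds for \eqref{NLD} in each of the following cases:
\begin{enumerate}[a)]
\item $\inf\Phi>0$ and \eqref{PME} has exactly one square integrable solution;
\item $\psi$ is non-decreasing on $\R_+$ and \eqref{PME} has a square integrable
solution.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item Item 2 contains \cite[Theorem 7.1]{BRR}. It needs neither strict monotonicity nor
$e^i\in H^1$. By Proposition \ref{Pex} and item 3b), the solution is also unique.
\item Items 1 and 3 contain \cite[Theorem 6.3]{BRR}. The proof given there uses a lower
bound on $\Phi(X)$ which is uniform in $(t,\xi)$, as in 3a). The statement asks for a
lower bound on $\Phi$ only on compact sets, and 3b) covers it in that generality.
\end{enumerate}
\end{rem}

\begin{proof}
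1. The field $X$ solves \eqref{FP} with $a=\Phi^2(X)$. Apply Theorem \ref{Tlin} and
Remark \ref{Rcanon}. The choice of a version of $X$ is immaterial: as $Z_t>0$, the law
of $Y_t$ under $Q^\omega$ is equivalent to $X_t\dd\xi$, so it does not charge Lebesgue
null sets.

2. Proposition \ref{Pex} provides a square integrable solution, and item 1 applies.

3. Let $X$ be the given square integrable solution, and let $(Y,X)$ be the weak
solution from item 1. Let $(\tilde Y,\tilde X)$ be any weak solution. By item 1 it is
enough to show that $\tilde X=X$. In case a), $\tilde X$ solves \eqref{PME} by
Lemma \ref{Lzakai} and is square integrable by Lemma \ref{Ldens}, so $\tilde X=X$. In
case b), use Proposition \ref{Puniq}.
\end{proof}

\appendix

\section{Existence for the porous media equation with noise}\label{SA}

For $e^0=0$ and $e^i\in H^1$, the next result is essentially in \cite{BRR15}, and
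\cite{BRR} uses an adaptation of it. We include a proof so that no adaptation is left
to the reader. The symmetrization in \eqref{sym} is also used in \cite{BRR15}.

\begin{prop}\label{Pex}
If $\psi$ is non-decreasing and Lipschitz and $x_0\in L^2$, then \eqref{PME} has a
solution with $\sup_t\norm{X_t}<\infty$ a.s.
\end{prop}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $\psi$. Since $\Delta J_\delta=(J_\delta-1)/\delta$
is bounded on $L^2$, the equation
\[
\dd u=\tfrac12(J_\delta\psi(u))''\dd t+u\dd\mu,\qquad u_0=x_0,
\]
has Lipschitz coefficients in $L^2$. Let $u^\delta$ be its solution, and put
$d^\delta=(J_\delta-1)\psi(u^\delta)$. For $u\in L^2$, symmetry, monotonicity and
Jensen's inequality give
\begin{equation}\label{sym}
\begin{aligned}
\ip u{(1-J_\delta)\psi(u)}
&=\frac12\int_{\R^2}j_\delta(\xi-\zeta)\big(u(\xi)-u(\zeta)\big)
\big(\psi(u(\xi))-\psi(u(\zeta))\big)\dd\xi\dd\zeta\\
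&\ge\frac1{2L}\norm{(1-J_\delta)\psi(u)}^2 .
\end{aligned}
\end{equation}
It\^o's formula for $\norm{u^\delta}^2$, with the Burkholder--Davis--Gundy and Gronwall
inequalities, then yields
\begin{equation}\label{apriori}
E\sup_t\norm{u^\delta_t}^2+\frac1\delta E\iint(d^\delta)^2\le C .
\end{equation}
Given $\delta,\delta'$, put $z=u^\delta-u^{\delta'}$, $d=d^\delta-d^{\delta'}$ and
$g=\psi(u^\delta)-\psi(u^{\delta'})+d$. Then $\dd z=\frac12g''\dd t+z\dd\mu$, and
\[
zg\ge\frac{(g-d)^2}L-|zd|\ge\frac{g^2}{2L}-\Big(\frac{d^2}L+|zd|\Big).
\]
By \eqref{apriori}, Lemma \ref{Lstab} applies along any sequences $\delta,\delta'\to0$.
So $u^\delta$ is Cauchy in probability in $C([0,T];H^{-1})$, and so is $\psi(u^\delta)$
in $L^2([0,T]\times\R)$. Their limits $X$ and $\chi$ satisfy
$\dd X=\frac12\chi''\dd t+X\dd\mu$ and $X_0=x_0$.

Take a sequence along which both converge a.s. By \eqref{apriori} and Fatou's lemma, for
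a.e.\ $\omega$ there is a subsequence along which $\sup_t\norm{u^\delta_t}$ is bounded.
Hence $\sup_t\norm{X_t}<\infty$, and $u^\delta\to X$ weakly in $L^2([0,T]\times\R)$ along
that subsequence. Monotonicity gives $\iint(\chi-\psi(v))(X-v)\ge0$ for all $v$ in this
space. Taking $v=X-\lambda w$ with $w$ arbitrary and $\lambda\downarrow0$ (Minty's
argument), we get $\chi=\psi(X)$.
\end{proof}

\section{Uniqueness without a lower bound on $\Phi$}\label{SB}

This appendix is used only for item 3b) of Theorem \ref{Tmain}. As in \cite{BC}, we
shift the Laplacian by a small $\varepsilon$. The resulting error is estimated in $L^1$.

\begin{prop}\label{Puniq}
Suppose that $\psi$ is non-decreasing on $\R_+$. If $(Y^1,X^1)$ and $(Y^2,X^2)$ are weak
solutions of \eqref{NLD}, then $X^1=X^2$.
\end{prop}

\begin{proof}
Put $z=X^1-X^2$, $g=\psi(X^1)-\psi(X^2)$ and $h=X^1\psi(X^1)+X^2\psi(X^2)$. Fatou's lemma
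in \eqref{dens} gives $E\iint h<\infty$. Since $g^2\le Ch$ and $|g|\le C(X^1+X^2)$, we
also have $E\iint(|g|+g^2)<\infty$. For $\delta\in\,]0,1]$ let $v=J_\delta z$. By
\eqref{mass}, $E\iint v^2<\infty$.

\medskip\noindent
1) \emph{Linearization.} Monotonicity gives $zg\ge0$. It also gives
$x\psi(y)\le x\psi(x)+y\psi(y)$ for $x,y\ge0$, hence
$|z(\zeta)g(\xi)|\le h(\zeta)+h(\xi)$ and $|vg|\le J_\delta h+h$. As $\delta\to0$, we have
$v\to z$ and $J_\delta h\to h$ in $L^1(\Omega\times[0,T]\times\R)$. Generalized dominated
convergence then gives $E\iint(vg)^-\to0$.

The minimum of $(Av-g)^2/(4A)$ over $A\in[1/n,n]$ is integrable, and it decreases to
$(vg)^-$ as $n\to\infty$. It is attained at the point of $[1/n,n]$ nearest to $|g/v|$,
with $0/0=1$. Taking $n$ large, we obtain bounded positive fields $A=A_\delta$ with
\begin{equation}\label{Adelta}
E\iint\frac{(Av-g)^2}{4A}\to0\qquad\text{as }\delta\to0 .
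\end{equation}
Fix $\varepsilon\in\,]0,1]$ and let $\Lambda=\varepsilon+(1-J_\delta)/\delta$. This
operator is bounded, positive and invertible on $L^2$. By Lemma \ref{Lzakai},
\[
\dd v=\tfrac12(\varepsilon g-\Lambda g)\dd t+\sum_{i=0}^NJ_\delta(e^iz)\dd W^i,\qquad v_0=0 .
\]
We compare $v$ with the solution $w$ of the following equation in $L^2$, whose
coefficients are Lipschitz:
\[
\dd w=\tfrac12\big(\varepsilon g-\Lambda(Aw)\big)\dd t+w\dd\mu,\qquad w_0=0 .
\]

\noindent
2) \emph{$w$ is small in $L^1$.} For a.e.\ $\xi$, $w(\cdot,\xi)$ is a real It\^o process.
Its diffusion coefficient is proportional to $w$, so it has no local time at zero. Since
$j_\delta\ge0$, we have Kato's inequality $\sgn(w)\Lambda(Aw)\ge\Lambda(A|w|)$. Tanaka's
formula gives
\[
\dd|w|\le\tfrac12\big(\varepsilon|g|-\Lambda(A|w|)\big)\dd t+|w|\dd\mu .
\]
Let $\theta(\xi)=e^{-\alpha|\xi|}$. For small $\alpha>0$ we have
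$J_\delta\theta\le(1-\alpha\sqrt\delta)^{-1}\theta$, and hence $\Lambda\theta\ge0$. Take
expectations and integrate against $\theta$. The term containing $\Lambda$ is
non-positive, because $\Lambda$ is symmetric. Apply Gronwall's lemma and let
$\alpha\downarrow0$, to get
\begin{equation}\label{L1}
E\norm{w_t}_{L^1}\le C_0\varepsilon,\qquad
C_0=\tfrac12e^{T\norm{e^0}_\infty}E\iint|g| .
\end{equation}

\noindent
3) \emph{$w$ is close to $v$ in $H^{-1}$.} The difference $y=w-v$ satisfies
\[
\dd y=-\tfrac12\Lambda(Aw-g)\dd t+\sum_{i=0}^N(e^iy+k^i)\dd W^i,\qquad
k^i=e^iJ_\delta z-J_\delta(e^iz).
\]
Since $e^i$ is Lipschitz, $|k^i|\le C(|\xi|j_\delta)*|z|$, so
$\norm{k^i}\le C\delta^{1/4}\norm z_{L^1}$. Put $|y|_*^2=\ip y{\Lambda^{-1}y}$. The symbol
of $\Lambda^{-1}$ at frequency $p$ is
$(1+\delta p^2)/(\varepsilon+(1+\varepsilon\delta)p^2)$. Therefore
\[
\tfrac14\big(\delta\norm y^2+\norm y_{-1}^2\big)\le|y|_*^2
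\le\varepsilon^{-1}\big(\delta\norm y^2+\norm y_{-1}^2\big).
\]
In particular $|e^iy|_*\le C_\varepsilon|y|_*$, uniformly in $\delta$. In It\^o's formula
for $|y|_*^2$, the term containing $\Lambda$ is
\[
-\ip y{Aw-g}=-\int_\R\big(Ay^2+y(Av-g)\big)\le\int_\R\frac{(Av-g)^2}{4A}.
\]
By \eqref{Adelta}, \eqref{mass} and Gronwall's lemma, $E|y_t|_*^2\to0$ as $\delta\to0$.
Hence $w_t\to z_t$ in $H^{-1}$, a.s.\ along a subsequence. The $L^1$ norm is lower
semicontinuous for this convergence. So \eqref{L1} and Fatou's lemma give
$E\norm{z_t}_{L^1}\le C_0\varepsilon$. As $\varepsilon$ is arbitrary, $z=0$.
\end{proof}

\end{document}
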